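\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.6cm,right=2.6cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title[An elementary obstruction for a KdV system]{An elementary proof of the obstruction to small-time local controllability of a KdV system for critical lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the nonlinear KdV equation on $(0,L)$ with homogeneous Dirichlet conditions and a Neumann control at $x=L$. Coron, Koenig and Nguyen proved that this system is not small-time locally null-controllable when $L=2\pi\sqrt{(k^2+kl+l^2)/3}$ and $3$ does not divide $2k+l$. We give a short, self-contained proof of their theorem. It applies one weighted energy identity to a first and to a second primitive of the solution, and it uses neither Fourier analysis nor the Lax pair. It also gives an explicit time below which the obstruction holds.
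\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $L>0$ and $T>0$. The subject of this paper is the control system
\begin{equation}\label{sys}
\left\{
\begin{array}{cl}
y_t+y_x+y_{xxx}+yy_x=0 & \mbox{ in } (0,T)\times(0,L),\\[4pt]
y(t,0)=y(t,L)=0 & \mbox{ for } t\in(0,T),\\[4pt]
y_x(t,L)=u(t) & \mbox{ for } t\in(0,T),
\end{array}\right.
\end{equation}
with the initial condition
\begin{equation}\label{IC}
y(0,\cdot)=y_0 \mbox{ in } (0,L).
\end{equation}
The state $y$ and the control $u$ are real. The question is whether every small $y_0$ can be driven to $0$ by a small control in a short time.

\subsection{Bibliography}

Rosier \cite{Rosier97} showed that the linearization of \eqref{sys} at $0$ is controllable exactly when $L$ does not belong to the set of critical lengths
\[
\mathcal N=\Big\{2\pi\sqrt{(k^2+kl+l^2)/3}\,;\ k,l\in\N_*\Big\},\qquad \N_*=\{1,2,\dots\}.
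\]
He deduced that \eqref{sys} is small-time locally controllable for $L\notin\mathcal N$. For $L\in\mathcal N$, the linearized system misses a subspace $\M$ of finite dimension. Coron and Cr\'epeau \cite{CC04} proposed to recover these directions from the nonlinear term by a power series expansion. Cerpa \cite{Cerpa07} and Cerpa and Cr\'epeau \cite{CC09} obtained local controllability in large time in this way, for classes of lengths that include all those considered below.

The first negative result is due to Coron, Koenig and Nguyen \cite{CKN}. If $2k+l\notin3\N_*$, small-time local null-controllability fails for controls in $H^1$ and states in $H^3\cap H^1_0$. Their proof describes the controls steering the linearized system from $0$ to $0$ through the Paley--Wiener theorem. It then computes the high-frequency behavior of a quadratic form, and passes to the nonlinear system by estimates in Sobolev spaces of negative order. Niu and Xiang \cite{NX} carried this analysis to a higher order and treated the case $2k+l\in3\N_*$, $k\neq l$, with controls in $H^{4/3}$.

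Recently, Zhuo and Liu \cite[Theorem 1.2]{ZL} proved the obstruction for controls in $L^2$ whenever $\dim\M\ge2$. Their argument is much shorter than those of \cite{CKN,NX}, and it is the closest to ours. They solve the Lax system of the KdV equation at zero energy backward in time and estimate its solution $f$ in $H^2$. They then show that a weighted moment built from $f^2$, $f^{-2}$ and a primitive of $f^{-2}-1$ is nondecreasing. They also give an obstruction in every time for $L\in2\pi\N_*$, which contradicts the positive statement of \cite{CC04}. These last lengths play no role here.

\subsection{Statement of the result}

For $y_0\in H^3(0,L)\cap H^1_0(0,L)$ and $u\in H^1(0,T)$ with $u(0)=y_0'(L)$, system \eqref{sys}--\eqref{IC} has a unique solution in $C([0,T];H^3(0,L))\cap L^2(0,T;H^4(0,L))$, by Bona, Sun and Zhang \cite{BSZ}. This is the only result that we quote, and it serves only to define $y$ in the following statement.

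\begin{theorem}\label{thm-main}
Let $k,l\in\N_*$ satisfy $2k+l\notin3\N_*$, and set
\begin{equation}\label{def-Lp}
L=2\pi\sqrt{\frac{k^2+kl+l^2}{3}},\qquad
p=\frac{(2k+l)(k-l)(k+2l)}{3\sqrt3\,(k^2+kl+l^2)^{3/2}}\neq0 .
\end{equation}
For every $0<T<\pi/(3|p|)$, there exists $\eps_0>0$ with the following property. For every $\delta>0$, there is $y_0\in H^3(0,L)\cap H^1_0(0,L)$ with $\|y_0\|_{H^3(0,L)}<\delta$ such that, for all $u\in H^1(0,T)$ with $\|u\|_{H^1(0,T)}<\eps_0$ and $u(0)=y_0'(L)$, the solution $y$ of \eqref{sys}--\eqref{IC} satisfies
\[
y(T,\cdot)\not\equiv0 .
\]
\end{theorem}

This is \cite[Theorem 1.2]{CKN}, with an explicit range of times. Our aim is the simplicity of the proof. We do not recover the extensions of \cite{NX,ZL} to other lengths or to controls in $L^2$.

\begin{remark}
In \cite{CKN,ZL} the time is only required to be small enough. For $(k,l)=(2,1)$, Theorem~\ref{thm-main} covers every $T\le5$. When $\dim\M=2$, local controllability holds in the same spaces for $T>\pi/|p|$ by \cite[Theorem 6.1]{CKN}. The optimal time asked for in \cite[Open problem 1.5]{CKN} then lies between $\pi/(3|p|)$ and $\pi/|p|$.
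\end{remark}

\subsection{Ideas of the analysis}

We start as in \cite{CKN}. For a critical length, the linear KdV equation has a solution $\Psi$ such that $\Psi$ and $\Psi_x$ vanish at both ends. Whatever the control is, one has
\[
\frac{d}{dt}\int_0^L\Psi y\,dx=\frac12\int_0^L\Psi_x\,y^2\,dx .
\]
The difficulty is that $\Psi_x$ changes sign.

Instead of estimating the right-hand side, we cancel it. Let $w$ be a primitive of $y$ which solves the potential KdV equation. The energy identity for $w$ with the weight $\Psi$ contains the term $-3\int_0^L\Psi_xy^2\,dx$, and this leads to
\begin{equation}\label{intro-id}
\frac{d}{dt}\int_0^L\Psi\,(6y+w^2)\,dx=\Psi_{xx}(t,0)\,w(t,0)^2-\Psi_{xx}(t,L)\,w(t,L)^2+\frac12\int_0^L(\Psi y)_x\,w^2\,dx .
\end{equation}
The assumption $2k+l\notin3\N_*$ allows us to choose $\Psi$ with $\Psi_{xx}(t,0)>0>\Psi_{xx}(t,L)$ for small $t$. The last term in \eqref{intro-id} is cubic. After integration in time it is dominated by the two squares, as one sees from the same energy identity for a primitive of $w$. Hence the integral on the left of \eqref{intro-id} cannot go from a positive value to $0$.

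Several of these ingredients are borrowed. The function $\Psi$ comes from \cite{Rosier97,Cerpa07}. Up to a positive factor, our $\Psi$ and our initial data are those of \cite[Theorem 5.1]{CKN}. Obstructions based on the sign of a quadratic term were developed for partial differential equations in \cite{Coron06,Marbach18}. The weighted energy identity is the one behind Kato's smoothing effect \cite{Kato83}, used on an interval in \cite{Rosier97}. Adding $w^2$ is a normal form correction in the spirit of \cite{Shatah85}, and $6w_x+w^2$ is Miura's expression \cite{Miura68}.

A functional whose derivative is controlled by boundary squares, the use of the phases of the mode at the two ends, and an auxiliary weighted primitive all appear in \cite{ZL}. In fact, the integral in \eqref{intro-id} formally agrees with the expansion to second order of the first term of the moment \cite[(5.4)]{ZL}, up to a constant factor and the phase of the mode. What we add is that, in the setting of Theorem~\ref{thm-main}, this quadratic expression is enough. It is given by an explicit formula in $y$, and its derivative is computed exactly in a few lines. The Lax system, the estimates for its solution, the nonlinear corrections to the moment and the approximation by smooth controls are then all unnecessary.

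\subsection{Structure of the paper}

Section~\ref{sect-pot} contains the energy identity and the two primitives. In Section~\ref{sect-dir} we construct $\Psi$ and prove \eqref{intro-id}. The estimate used for the cubic term is in Section~\ref{sect-est}, and Theorem~\ref{thm-main} is proved in Section~\ref{sect-NL}. The appendix recalls why small data give small solutions.

\section{Properties of trajectories reaching \texorpdfstring{$0$ at time $T$}{0 at time T}}\label{sect-pot}

In this section and in Section~\ref{sect-est}, the length $L$ is arbitrary. We write $\|\cdot\|$ for the norm of $L^2(0,L)$ and $[g]_0^L=g(L)-g(0)$, and we set
\[
P=\partial_t+\partial_x+\partial_x^3,\qquad X=C\big([0,T];H^3(0,L)\big)\cap C^1\big([0,T];L^2(0,L)\big).
\]
A solution of \eqref{sys} in $C([0,T];H^3(0,L))$ belongs to $X$, by the equation. We begin with the energy identity.

\begin{lemma}\label{lem-id}
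Let $f\in X$ and $a\in C^\infty([0,T]\times[0,L])$ be real. Then
\begin{equation}\label{energy}
\frac{d}{dt}\int_0^Laf^2\,dx=\int_0^L\Big((Pa)f^2-3a_xf_x^2+2af\,Pf\Big)dx-[\Phi]_0^L,
\end{equation}
where
\[
\Phi=(a+a_{xx})f^2-2a_xff_x-af_x^2+2aff_{xx}.
\]
\end{lemma}

\begin{proof}
Differentiating gives $\Phi_x=(a_x+a_{xxx})f^2-3a_xf_x^2+2af(f_x+f_{xxx})$. Add $(af^2)_t=a_tf^2+2aff_t$ and integrate over $(0,L)$.
\end{proof}

\begin{definition}
A \emph{null trajectory} is a real function $y\in X$ such that
\[
Py+yy_x=0,\qquad y(\cdot,0)=y(\cdot,L)=0,\qquad y(T,\cdot)=0 .
\]
Its \emph{potentials} are
\[
w(t,x)=\int_t^T\Big(y+y_{xx}+\frac{y^2}2\Big)(s,x)\,ds,\qquad
v(t,x)=\int_t^T(w+w_{xx}+F)(s,x)\,ds,
\]
where $F(t,x)=\frac12\int_0^xy(t,\xi)^2\,d\xi$.
\end{definition}

The control does not appear in this definition, and it will not appear in the argument.

\begin{lemma}\label{lem-pot}
The potentials of a null trajectory $y$ belong to $X$, vanish at $t=T$, and satisfy
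\[
w_x=y,\qquad Pw=-\frac{y^2}2,\qquad v_x=w,\qquad Pv=-F .
\]
In particular, $w_x=v_{xx}=0$ at $x=0$ and at $x=L$.
\end{lemma}

\begin{proof}
By its definition, $w\in C^1([0,T];H^1(0,L))$ and $w(T,\cdot)=0$. The equation for $y$ gives $w_x=-\int_t^Ty_t\,ds=y$, so $w\in X$. Then $w_t=-(y+y_{xx}+y^2/2)$ reads $Pw=-y^2/2$. In the same way, $v\in C^1([0,T];H^1(0,L))$, $v(T,\cdot)=0$, and the equation for $w$ gives $v_x=-\int_t^Tw_t\,ds=w$. Thus $v\in X$, and $v_t=-(w+w_{xx}+F)$ reads $Pv=-F$.
\end{proof}

\section{An unattainable direction for small time}\label{sect-dir}

In this section, $k$, $l$, $L$ and $p$ are as in Theorem~\ref{thm-main}. The assumption $2k+l\notin3\N_*$ means that $k\not\equiv l \pmod 3$. Exchanging $k$ and $l$ preserves $L$ and $|p|$, so we assume from now on that
\begin{equation}\label{kl}
k-l\equiv1\pmod3 .
\end{equation}

\begin{lemma}\label{lem-Psi}
There is a real function $\Psi\in C^\infty(\R\times[0,L])$, bounded together with its derivatives, such that
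\begin{gather}
P\Psi=0,\qquad \Psi=\Psi_x=0 \mbox{ at } x=0 \mbox{ and at } x=L,\label{Psi1}\\
\Psi_{xx}(t,0)=\cos(pt-\pi/6),\qquad \Psi_{xx}(t,L)=-\cos(pt+\pi/6),\label{Psi2}\\
\int_0^L\Psi(0,x)\,dx=0.\label{Psi3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\varphi:\R\to\mathbb C$ be the solution of
\begin{equation}\label{ode}
\varphi'''+\varphi'=ip\varphi,\qquad\varphi(0)=\varphi'(0)=0,\qquad\varphi''(0)=e^{i\pi/6},
\end{equation}
and set $\Psi(t,x)=\Re\big(e^{-ipt}\varphi(x)\big)$. Then $P\Psi=0$. The three distinct numbers
\[
(\xi_1,\xi_2,\xi_3)=\frac{2\pi}{3L}\,(-2k-l,\ k-l,\ k+2l)
\]
satisfy $\sum\xi_j=0$, $\sum\xi_j^2=2$ and $\xi_1\xi_2\xi_3=-p$, by \eqref{def-Lp}. They are therefore the roots of $\xi-\xi^3=p$, and $\varphi$ is a linear combination of the functions $e^{i\xi_jx}$. By \eqref{kl}, $e^{i\xi_jL}=e^{2i\pi/3}$ for each $j$, so that $\varphi(x+L)=e^{2i\pi/3}\varphi(x)$. Hence
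\[
\varphi(L)=\varphi'(L)=0,\qquad\varphi''(L)=e^{5i\pi/6}=-e^{-i\pi/6},
\]
which proves \eqref{Psi1} and \eqref{Psi2}. Finally, integrating \eqref{ode} gives $ip\int_0^L\varphi\,dx=[\varphi'']_0^L=-\sqrt3$. Thus $\int_0^L\varphi\,dx$ is purely imaginary, which is \eqref{Psi3}.
\end{proof}

The next identity is the main point of the paper.

\begin{proposition}\label{pro-J}
Let $y$ be a null trajectory with first potential $w$, and set
\[
J(t)=\int_0^L\Psi\,(6y+w^2)\,dx .
\]
Then, for $t\in[0,T]$,
\begin{equation}\label{J'}
J'(t)=\cos(pt-\pi/6)\,w(t,0)^2+\cos(pt+\pi/6)\,w(t,L)^2+\frac12\int_0^L(\Psi y)_x\,w^2\,dx .
\end{equation}
\end{proposition}

\begin{proof}
Multiply the equation for $y$ by $\Psi$ and integrate by parts. Each boundary term contains one of the factors $\Psi$, $\Psi_x$, $y$, and so it vanishes. Since $P\Psi=0$, we get
\begin{equation}\label{J1}
\frac{d}{dt}\int_0^L\Psi y\,dx=\frac12\int_0^L\Psi_xy^2\,dx .
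\end{equation}
Next, apply Lemma~\ref{lem-id} with $a=\Psi$ and $f=w$. By \eqref{Psi1} and Lemma~\ref{lem-pot},
\begin{equation}\label{J2}
\frac{d}{dt}\int_0^L\Psi w^2\,dx=-3\int_0^L\Psi_xy^2\,dx-\int_0^L\Psi wy^2\,dx-\big[\Psi_{xx}w^2\big]_0^L .
\end{equation}
Since $wy=(w^2/2)_x$, we have $-\int_0^L\Psi wy^2\,dx=\frac12\int_0^L(\Psi y)_xw^2\,dx$. Adding six times \eqref{J1} to \eqref{J2} and using \eqref{Psi2} gives \eqref{J'}.
\end{proof}

\begin{remark}
If $2k+l\in3\N_*$, the function $\varphi$ is $L$-periodic. Then $\Psi_{xx}(t,0)=\Psi_{xx}(t,L)$, and the two squares in \eqref{J2} come with opposite signs. This explains the arithmetic assumption in Theorem~\ref{thm-main}.
\end{remark}

\section{A boundary estimate for the potential}\label{sect-est}

In this section, we bound $w$ by its values at the two ends. Set
\[
b(t)=w(t,0)^2+w(t,L)^2 .
\]

\begin{lemma}\label{lem-est}
There is a constant $C_T>0$, depending only on $L$ and $T$, such that for every null trajectory with $|y_x|\le1$ in $[0,T]\times[0,L]$,
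\[
\int_0^T\|w(t,\cdot)\|^2\,dt\le C_T\int_0^Tb(t)\,dt .
\]
\end{lemma}

\begin{proof}
Here $C$ and $C_1$ denote positive constants depending only on $L$. Let $a(x)=2L-x$ and $V(t)=\int_0^Lav^2\,dx$, so that $V\ge L\|v\|^2$. Lemma~\ref{lem-id} with $f=v$ and Lemma~\ref{lem-pot} give
\[
V'=3\|w\|^2-\|v\|^2-2\int_0^LavF\,dx-\big[av^2+2vw-aw^2\big]_0^L .
\]
The boundary term is at most $C(\|v\|_{L^\infty(0,L)}^2+b)$ in absolute value. Since $v_x=w$, $w_x=y$ and $y$ vanishes at both ends, we also have
\[
\|v\|_{L^\infty(0,L)}^2\le L^{-1}\|v\|^2+2\|v\|\,\|w\|,\qquad
0\le2F\le\|y\|^2=-\int_0^Ly_xw\,dx\le\sqrt L\,\|w\| .
\]
It follows, by Young's inequality, that
\[
V'\ge3\|w\|^2-C\big(\|v\|^2+\|v\|\,\|w\|+b\big)\ge\|w\|^2-C_1(V+b).
\]
Multiply by $e^{C_1t}$ and integrate over $(0,T)$. As $V(T)=0$ and $V(0)\ge0$, we obtain
\[
\int_0^Te^{C_1t}\|w\|^2\,dt\le C_1\int_0^Te^{C_1t}\,b\,dt .
\]
The conclusion holds with $C_T=C_1e^{C_1T}$.
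\end{proof}

\section{Failure of small-time local null-controllability}\label{sect-NL}

We deduce Theorem~\ref{thm-main} from the following statement, in which only $y_x$ is assumed to be small. We write $\Psi_0=\Psi(0,\cdot)$. This function is not identically zero, by \eqref{Psi2}.

\begin{theorem}\label{thm-NL}
Let $L$ and $p$ be as in Theorem~\ref{thm-main}, and let $0<T<\pi/(3|p|)$. There exists $\eta\in(0,1]$ such that no null trajectory satisfies both
\[
|y_x|\le\eta\ \mbox{ in } [0,T]\times[0,L]\qquad\mbox{and}\qquad y(0,\cdot)=\eps\Psi_0\ \mbox{ for some } \eps>0 .
\]
\end{theorem}

\begin{proof}
Set
\[
c=\cos(|p|T+\pi/6)>0,\qquad K=\sup|\Psi|+L\sup|\Psi_x|,\qquad\eta=\min\Big\{1,\frac{c}{KC_T}\Big\},
\]
and suppose that such a null trajectory exists. On $[0,T]$, both cosines in \eqref{J'} are at least $c$. Moreover $|y|\le L\eta$, so that $|(\Psi y)_x|\le K\eta$. Proposition~\ref{pro-J} and Lemma~\ref{lem-est} give
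\[
J(T)-J(0)\ge c\int_0^Tb\,dt-\frac{K\eta}2\int_0^T\|w\|^2\,dt\ge\frac c2\int_0^Tb\,dt\ge0 .
\]
Since $y$ and $w$ vanish at time $T$, we have $J(T)=0$. Hence $J(0)\le0$.

On the other hand, $w_0=w(0,\cdot)$ satisfies $w_0'=\eps\Psi_0$, and thus $w_0(L)=w_0(0)$ by \eqref{Psi3}. Therefore
\[
J(0)=6\eps\|\Psi_0\|^2+\frac1\eps\int_0^Lw_0'\,w_0^2\,dx=6\eps\|\Psi_0\|^2+\frac1{3\eps}\big[w_0^3\big]_0^L=6\eps\|\Psi_0\|^2>0 .
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\eta$ be given by Theorem~\ref{thm-NL}. By Lemma~\ref{lem-small} below, there is $\eps_0>0$ such that $|y_x|\le\eta$ whenever $\|y_0\|_{H^3(0,L)}<\eps_0$ and $\|u\|_{H^1(0,T)}<\eps_0$. Given $\delta>0$, take $y_0=\eps\Psi_0\in H^3(0,L)\cap H^1_0(0,L)$, with $\eps>0$ so small that $\|y_0\|_{H^3(0,L)}<\min\{\delta,\eps_0\}$. For every control $u$ as in the statement, Theorem~\ref{thm-NL} shows that $y$ is not a null trajectory. This means that $y(T,\cdot)\not\equiv0$.
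\end{proof}

\appendix

\section{On solutions with small data}

The following fact is standard and is contained in the well-posedness theory of \cite{BSZ}. We include a proof so that the paper can be checked on its own.

\begin{lemma}\label{lem-small}
Let $L,T>0$ and $0<\eta\le1$. There exists $\eps_0>0$ such that every solution $y\in X$ of \eqref{sys}--\eqref{IC} with $\|y_0\|_{H^3(0,L)}<\eps_0$ and $\|u\|_{H^1(0,T)}<\eps_0$ satisfies $|y_x|\le\eta$ in $[0,T]\times[0,L]$.
\end{lemma}

\begin{proof}
Here $C$ depends only on $L$ and $T$. If $f\in X$ vanishes at $x=0$ and at $x=L$, then \eqref{energy} with $a=1$ gives
\begin{equation}\label{L2}
\frac{d}{dt}\|f\|^2\le2\int_0^Lf\,Pf\,dx+f_x(t,L)^2 .
\end{equation}
Taking $f=y$, we get $\|y(t,\cdot)\|\le2\eps_0$ on $[0,T]$.

The function $y_x$ is continuous, and $|y_0'|<1$ if $\eps_0$ is small. Let $\tau\in(0,T]$ be the largest time such that $|y_x|\le1$ in $[0,\tau]\times[0,L]$. For $0<h<\tau$ and $0\le t\le\tau-h$, set
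\[
z(t,\cdot)=\frac{y(t+h,\cdot)-y(t,\cdot)}h,\qquad m(t,\cdot)=\frac{y(t+h,\cdot)+y(t,\cdot)}2 .
\]
Then $Pz=-(mz)_x$, so that $2\int_0^Lz\,Pz\,dx=-\int_0^Lm_xz^2\,dx\le\|z\|^2$. Apply \eqref{L2} to $z$, use Gronwall's lemma and let $h\to0$. We obtain, on $[0,\tau]$,
\[
\|y_t(t,\cdot)\|^2\le e^T\Big(\|y_t(0,\cdot)\|^2+\|u'\|_{L^2(0,T)}^2\Big)\le C\eps_0^2 .
\]
On $[0,\tau]$, the equation also gives $\|y_{xxx}\|\le\|y_t\|+\|y_x\|+\|y\|$. By interpolation, $\|y\|_{H^3(0,L)}\le C(\|y_t\|+\|y\|)$, and hence $|y_x|\le C\eps_0$ in $[0,\tau]\times[0,L]$. Choose $\eps_0$ such that $C\eps_0<\eta$. Then $\tau=T$ by continuity, and the conclusion follows.
\end{proof}

\end{document}
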